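\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Characterising the hazard models preserved by the g-formula,\\ with exact simulation from compatible Cox models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fair comparison of causal inference methods for survival data needs a data-generating mechanism under which hazard models that condition on different information are all correct. Additive hazard models can provide this, and Cox models are generally thought not to. We ask which models can. First, we prove that an analytic finite-dimensional hazard regression model that is reproduced by the g-formula must be an Aalen additive model in finitely many transformed covariates, and that the covariate process must be affine. This holds under two non-degeneracy conditions, neither of which can be dropped. Second, for Cox models with time-varying coefficients, the marginal hazards belong to no finite-dimensional model at all unless the covariate transitions have finite rank. Third, we characterise the mechanisms under which a sequential trials Cox model and a Cox marginal structural model are both correct. The relative risk must be a branching process. It must also be constant among untreated survivors or have a semistable law with infinite mean. Such mechanisms exist with time-dependent confounding. We construct one, with a short exact algorithm, under which the conditional, sequential and marginal Cox models hold together with known coefficients.
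\end{abstract}

\section{Introduction}

The effect of a time-varying treatment on survival can be estimated from observational data in several ways, each resting on a different hazard model. The parametric g-formula (Robins, 1986) models the hazard given everything measured so far. A marginal structural model (MSM) conditions on baseline covariates at most (Hern\'an et al., 2000). Sequential trials (Hern\'an et al., 2008; Gran et al., 2010) and history-adjusted MSMs (van der Laan et al., 2005) start afresh at each visit and condition on what is known then. If a simulation makes only some of these models correct, differences between methods cannot be separated from misspecification. This was one of the objections of Gran and Aalen (2019) to the comparison of Karim et al.\ (2018). That models with different time origins can contradict each other has long been known (Jewell and Nielsen, 1993; Robins et al., 2007).

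Keogh et al.\ (2021), extending Martinussen and Vansteelandt (2013), showed that an additive conditional hazard leads to an additive MSM, whereas a conditional Cox model generally leads to a marginal hazard of no recognised form. Keogh et al.\ (2023) therefore used additive hazards to compare MSMs with sequential trials. Earlier methods for simulating from Cox MSMs restrict the role of the covariates (Young et al., 2010; Havercroft and Didelez, 2012; Young and Tchetgen Tchetgen, 2014). Later methods make any chosen MSM hold by construction (Evans and Didelez, 2024; Seaman and Keogh, 2024; Lin et al., 2025). They define the other hazards implicitly, typically through copulas, and do not aim to make the competing regression models correct. A recent Cox-based benchmark accordingly defines the target of the sequential Cox estimator as its own probability limit, found by Monte Carlo (Karim, 2026).

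Two questions remain. Is the additive model the only one that survives averaging over time-dependent covariates? And can the three Cox analyses be correct together when there is time-dependent confounding?

We answer both. Theorem~\ref{th:aalen} is a converse to the result of Keogh et al.\ (2021). Under two non-degeneracy conditions, a model with $q$ time-varying coefficients that is reproduced by the g-formula is an Aalen model with at most $1+q(q+1)/2$ regressors. The theorem assumes no link function and no parametric form for the covariate distribution. Theorem~\ref{th:rank} shows that for Cox and other link models with time-varying coefficients, enlarging the marginal model does not help. Theorems~\ref{th:cox} and~\ref{th:stable} concern Cox models with constant coefficients. The first characterises the mechanisms under which the sequential and marginal models both hold. The second constructs a mechanism under which all three models hold.

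Section 2 gives the notation and Section 3 defines what it means for one hazard model to collapse to another. The main results are in Section 4. Section 5 gives the simulation algorithm and Section 6 a worked example. Section 7 discusses related work and limitations. The longer proofs are in the Supplementary Materials.

\section{Longitudinal data and the g-formula}

Individuals are seen at visits $k=0,\ldots,K$ and followed until the event time $T$ or until time $K+1$. At visit $k$ we record covariates $L_k$ and then treatment $A_k$. Overbars denote histories, and $H_k=(\bar L_k,\bar A_{k-1})$. A data-generating mechanism consists of the law of $L_0$ and, for each $k$, three further pieces: the law of $A_k$ given $H_k$, the hazard $\lambda(t\mid H_k,A_k)$ on $k\le t<k+1$, and the law of $L_{k+1}$ given $H_k$, $A_k$ and $T\ge k+1$. We assume consistency, positivity and no unmeasured confounding given $H_k$.

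Let $\bar a$ be a treatment regime. Let $S_k(t\mid h;\bar a)$ be the probability of surviving beyond $t$ for an individual who is alive at visit $k$ with history $h$ and follows $\bar a$ from then on. The g-formula is the recursion
\begin{equation}\label{eq:g}
S_k(t\mid h;\bar a)=
\begin{cases}
\exp\{-\int_k^t\lambda(s\mid h,a_k)\,ds\}, & t\le k+1,\\[3pt]
S_k(k+1\mid h;\bar a)\,E\{S_{k+1}(t\mid H_{k+1};\bar a)\mid H_k=h,A_k=a_k,T\ge k+1\}, & t> k+1.
\end{cases}
\end{equation}
The counterfactual event time satisfies $\Pr(T^{\bar a}>t)=E\{S_0(t\mid H_0;\bar a)\}$, and we write $\lambda^{\bar a}(t)$ for its hazard. An MSM is a model for $\lambda^{\bar a}$. A sequential trials analysis models the hazard of $S_k$, for every $k$, among individuals not yet treated.

\section{Hazard models that condition on different information}

\subsection{One step of the g-formula}

Fix a regime and a visit $k$. Let $y$ be the information used by the conditional hazard model on $[k,k+1)$, and let $x$ be the information used by a coarser model, which we call marginal. For example, $x$ could be the history at an earlier visit, or baseline covariates together with past treatments. The set of values of $x$ is arbitrary. Let $P_x$ be the law of $y$, under the regime, among individuals with information $x$ who survive to visit $k$. It does not depend on the hazard after time $k$. Write $E_x$ for expectation under $P_x$.

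For a function $u\ge0$ of $y$, put
\[
G_uf(x)=\frac{E_x(fe^{-u})}{E_x(e^{-u})},\qquad
\Cov_u(f,g)=G_u(fg)-G_uf\,G_ug,\qquad \Var_u(f)=\Cov_u(f,f).
\]
These are functions of $x$. If the conditional hazard at time $k+t$ is $m_t(y)$, then the marginal hazard at that time is $G_um_t(x)$, where $u=\int_0^tm_s\,ds$. This is the relation from which Keogh et al.\ (2021) start.

\subsection{Collapsibility of a model}

A \emph{conditional model} is a family $\cC=\{m_\theta:\theta\in\Theta\}$ of non-negative functions of $y$, with $\Theta\subset\R^p$ open. We require $\theta\mapsto m_\theta$ to be continuously differentiable as a map into $L^2(P_x)$, for each $x$, and write $\partial_j$ for $\partial/\partial\theta_j$.

A \emph{marginal model of dimension $q$} is a family $\cM=\{n_\eta:\eta\in\Omega\}$ of functions of $x$, with $\Omega\subset\R^q$ open and $n_\eta(x)$ continuously differentiable in $\eta$. It is \emph{analytic} if $\Omega$ is connected and $n_\eta(x)$ is real analytic in $\eta$.

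As in Aalen's (1989) model, the coefficients $\theta$ and $\eta$ are unrestricted functions of time and of the regime. Let $\cU$ be the set of finite sums $\sum_is_im_i$ with $m_i\in\cC$, $s_i\ge0$ and $\sum_is_i<1$. We say that $\cC$ \emph{collapses to} $\cM$ if
\begin{equation}\label{eq:collapse}
G_um\in\cM\qquad\text{for all }m\in\cC,\ u\in\cU .
\end{equation}
That is, whenever the conditional model holds with piecewise constant coefficients, the marginal model holds too.

A model is an \emph{Aalen model} if its members span a finite-dimensional space, so that the hazard can be written $\sum_{j=1}^rb_j(t)w_j(x)$ for fixed regressors $w_j$. A Cox model with constant coefficient $\beta$ is an Aalen model with the single regressor $\exp(\beta^\top x)$. A Cox model with continuous covariates and unrestricted time-varying coefficients is not an Aalen model.

\section{Which models can hold together}

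\subsection{Constraints linking the conditional and marginal models}

We use the following fact repeatedly. A finite-dimensional space $W$ of functions of $x$ is the solution set of a family of linear equations, each involving finitely many values of $x$. Membership of $W$ is therefore preserved by pointwise limits, and by differentiation, integration and analytic continuation in a parameter.

\begin{proposition}\label{pr:affine}
Let $w=(w_1,\ldots,w_r)^\top$ be functions of $x$. Then $\cC$ collapses to $\spn(w_1,\ldots,w_r)$ if and only if, for every $u$ in the convex cone generated by $\cC$, there is $\psi(u)\in\R^r$ with
\begin{equation}\label{eq:affine}
E_x(e^{-u})=\exp\{-\psi(u)^\top w(x)\}\quad\text{for all }x.
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{eq:affine} holds, the right derivative of $-\log E_x(e^{-u-sm})$ at $s=0$ lies in the span, and it equals $G_um$. Conversely, the derivative of $-\log E_x(e^{-su})$ in $s$ is $G_{su}u$, which by \eqref{eq:collapse} lies in the span for small $s$. Integrate, and continue analytically to $s=1$.
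\end{proof}

A covariate process satisfying \eqref{eq:affine} is called \emph{affine} (Duffie et al., 2003). The harder problem is to show that the marginal model must be linear in the first place. Our tool is the following lemma.

\begin{lemma}\label{le:rank}
Suppose $\cC$ collapses to a model of dimension $q$. For each $u\in\cU$ and $\theta\in\Theta$, the functions $\Cov_u(m_\theta,m')$, $m'\in\cC$, and $G_u\partial_jm_\theta$, $j=1,\ldots,p$, together span a space of dimension at most $q$.
\end{lemma}

\begin{proof}
Suppose $q+1$ of them are linearly independent. Then they are independent on some $q+1$ points $x_0,\ldots,x_q$. Write $u=\sum_is_im_i$, including each $m'$ involved among the $m_i$, with weight zero if necessary. The map
\[
(s,\theta)\longmapsto\bigl(G_{\sum_is_im_i}m_\theta(x_l)\bigr)_{l=0}^q
\]
is continuously differentiable for $s_i\ge0$, by dominated convergence and the Cauchy--Schwarz inequality. Its partial derivatives are the values of $-\Cov_u(m_\theta,m_i)$ and $G_u\partial_jm_\theta$. So it has rank $q+1$ at the given point, and hence at a nearby point with all $s_i>0$ and $\sum_is_i<1$. The image of a neighbourhood of that point has interior in $\R^{q+1}$. By \eqref{eq:collapse} this image lies in a continuously differentiable image of $\Omega\subset\R^q$, which has Lebesgue measure zero. This is a contradiction.
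\end{proof}

The force of the lemma comes from the symmetry of covariance. The function $\Cov_u(m,m')$ is the rate at which exposure to $m'$ lowers the marginal version of $m$. It is also the rate at which exposure to $m$ lowers the marginal version of $m'$. It must therefore be tangent to the marginal model at two different points.

\subsection{Additivity is necessary}

\begin{theorem}\label{th:aalen}
Suppose $\cC$ collapses to an analytic model $\cM$ of dimension $q$, and that
\begin{itemize}
\item[(i)] for some $\theta^\circ\in\Theta$, the functions $x\mapsto E_x(\partial_jm_{\theta^\circ})$, $j=1,\ldots,p$, span a space of dimension $q$;
\item[(ii)] for each $m\in\cC$, the essential infimum of $m$ under $P_x$ does not depend on $x$.
\end{itemize}
Then $\cM$ is an Aalen model. Together with the constants it spans a space of dimension at most $1+q(q+1)/2$, and the covariate process satisfies \eqref{eq:affine} with $w$ a basis of $\spn\cM$. If one coordinate of $\theta$ is an additive intercept, the bound improves to $1+q(q-1)/2$, and this bound is attained.
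\end{theorem}

The proof is in Section A1. Condition (i) says that the marginal model has no spare parameters. It holds when the same model is used at both time origins and averaging over the covariate transition does not destroy the local identifiability of its coefficients. Condition (ii) holds if the laws $P_x$ have the same null sets, or if the hazard can be arbitrarily close to zero from every $x$. If no non-zero $f\in\spn\cC$ has $E_xf=0$ for all $x$, then $\cC$ is an Aalen model as well, because $f\mapsto E_xf$ embeds $\spn\cC$ in $\spn\cM$.

Neither condition can be dropped. If the covariates never change, so that $y=x$, then every model collapses to itself, and only (ii) need fail. If $m_\theta(y)=\theta y$ and $P_x$ is exponential with rate $x>1$, the marginal hazards have the form $\eta_1/(x+\eta_2)$. This family has infinite-dimensional span, and only (i) fails.

The second bound is attained by a quadratic hazard of the kind introduced by Woodbury and Manton (1977). Take $\cC=\cM=\{c+(b^\top y)^2:c>0,\ b\in\R^{q-1}\}$ and $P_x=N(\rho x,I)$ with $\rho\ne0$. Each $u\in\cU$ is a constant plus $y^\top Qy$, with $Q$ positive semidefinite. With $\Sigma=(I+2Q)^{-1}$,
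\[
G_u\{c+(b^\top y)^2\}(x)=c+b^\top\Sigma b+(\rho\,b^\top\Sigma x)^2 ,
\]
which is in $\cM$. Both conditions hold, and the span has dimension $1+q(q-1)/2$.

The case $q=1$ singles out the two familiar scales.

\begin{corollary}
In Theorem~\ref{th:aalen}, let $n_\eta(x)=\phi\{\eta+r(x)\}$, where $\phi$ is analytic and non-constant on an interval and the risk score $r$ takes an interval of values. Then either $\phi$ is affine or $\phi(z)=c_0+c_1e^{c_2z}$.
\end{corollary}

\begin{proof}
The functions $1$, $n_\eta$ and $\partial n_\eta/\partial\eta$ lie in a space of dimension at most two. Hence $\phi'=a+b\phi$ for some constants $a$ and $b$.
\end{proof}

These results also delimit the finding of Keogh et al.\ (2021). An MSM that is saturated in finitely many treatment histories is additive under every mechanism. Once it is restricted to main effects, or includes a continuous baseline covariate, Proposition~\ref{pr:affine} constrains the covariate process. Their Gaussian autoregression is affine, although it can give negative hazards. An affine process that avoids this is the autoregressive gamma process (Gouri\'eroux and Jasiak, 2006), for which
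\[
-\log E(e^{-vL_{k+1}}\mid H_k,A_k,T\ge k+1)=(\nu_0+\nu_1A_k)\log(1+\sigma v)+\frac{\rho v}{1+\sigma v}\,L_k .
\]

\subsection{Cox and other link models with time-varying coefficients}

One might hope to escape Theorem~\ref{th:aalen} by giving the marginal model more parameters. For the usual non-additive models this fails, and neither (i) nor (ii) is needed to show it.

\begin{theorem}\label{th:rank}
Let $y\in\R^d$ and $m_\theta(y)=\phi(\theta_0+\theta_1^\top y)$. Assume one of the following:
\begin{itemize}
\item $\phi=\exp$ and $\Theta$ is any non-empty open set;
\item $\phi$ is any positive, strictly increasing, continuously differentiable function on $\R$, $\Theta=\R^{d+1}$, and each $P_x$ has bounded support.
\end{itemize}
Suppose no $P_x$ is a point mass. Then $\cC$ collapses to some finite-dimensional model if and only if the measures $P_x$ span a finite-dimensional space. Specifically, a marginal model of dimension $q$ forces this span to have dimension at most $2q$, and a span of dimension $r$ gives a marginal model of dimension $2r$.
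\end{theorem}

The proof is in Section A2. The span is finite-dimensional if $y$ takes finitely many values. It is also finite-dimensional if the current covariate depends on the past only through a binary treatment, as in Young and Tchetgen Tchetgen (2014). It is infinite-dimensional for a Gaussian autoregression $P_x=N(\rho x,\sigma^2)$ with $\rho\neq0$. In that case no finite-dimensional regression model, of any form, contains all the marginal hazards generated by the Cox model with time-varying coefficients.

\subsection{Cox models with constant coefficients}

We now consider a single mechanism, and make no moment assumptions. Let treatment be binary. Write $\bar0$ for `never treat' and $d_k$ for `start treatment at visit $k$ and continue'. The two models of interest are as follows.

\begin{itemize}
\item[(S)] \emph{Sequential Cox model.} For each $k$, each history $h$ with no previous treatment, and $k\le t\le K+1$,
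\[
S_k(t\mid h;\bar0)=\exp\{-z_k(h)B_k(t)\},\qquad S_k(t\mid h;d_k)=\exp\{-e^{\beta_k}z_k(h)B_k(t)\}.
\]
Here $z_k$ is any positive function of the history, and $B_k$ is continuous and strictly increasing with $B_k(k)=0$.
\item[(M)] \emph{Cox MSM.} For each $k$, $\lambda^{d_k}(t)=e^{\gamma_k}\lambda^{\bar0}(t)$ on $k\le t<k+1$.
\end{itemize}

Condition (M) holds in every MSM of the form $\lambda_0(t)\exp\{g(\bar a_{\lfloor t\rfloor})\}$, whatever the function $g$. If the MSM includes baseline covariates, everything below applies conditionally on them.

The \emph{exponent} of a non-negative random variable $Z$ is the function $v\mapsto-\log E(e^{-vZ})$. An exponent $\psi$ is \emph{infinitely divisible} if $c\psi$ is an exponent for every $c>0$. Put $Z_k=z_k(H_k)$, and let $\kappa_k$ be the exponent of $Z_k$ among survivors to visit $k$ under $\bar0$. Let $\Lambda(t)=\int_0^t\lambda^{\bar0}(s)\,ds$ and $\mu_k=\Lambda(k+1)-\Lambda(k)$.

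\begin{theorem}\label{th:cox}
\emph{(a)} If (S) holds, then for each $k<K$ there is a function $\psi_k$ such that, for all untreated histories $h$ and all $v\ge0$,
\begin{equation}\label{eq:branch}
E(e^{-vZ_{k+1}}\mid H_k=h,A_k=0,T\ge k+1)=\exp\{-z_k(h)\psi_k(v)\}.
\end{equation}

\emph{(b)} Suppose (S) and (M) hold, with every $\beta_k\ne0$. Then
\begin{equation}\label{eq:semi}
\kappa_k(e^{\beta_k}v)=e^{\gamma_k}\kappa_k(v)\qquad\text{for all }v\ge0 .
\end{equation}
For each $k$, either $\gamma_k=\beta_k$ and $Z_k$ is almost surely constant among untreated survivors, or $0<\gamma_k/\beta_k<1$ and $Z_k$ has infinite mean among them. Moreover,
\begin{equation}\label{eq:unique}
B_k(t)=\kappa_k^{-1}\{\Lambda(t)-\Lambda(k)\},\qquad
\psi_k(v)=\kappa_k^{-1}\{\mu_k+\kappa_{k+1}(v)\}-\kappa_k^{-1}(\mu_k),
\end{equation}
and each $\psi_k$ is an infinitely divisible exponent.

\emph{(c)} Conversely, let $\Lambda$ be absolutely continuous and strictly increasing with $\Lambda(0)=0$. Let $\kappa_0,\ldots,\kappa_K$ be exponents of positive random variables satisfying \eqref{eq:semi}, such that the $\psi_k$ in \eqref{eq:unique} are infinitely divisible exponents. Then some mechanism with these ingredients satisfies (S) and (M).
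\end{theorem}

The proof is in Section A3. Equation \eqref{eq:branch} says that the relative risk evolves as a branching process with continuous state (Ji\v rina, 1958). For non-constant $Z_k$, equation \eqref{eq:semi} says that its law is semistable, with index $\gamma_k/\beta_k$.

Part (b) rules out every mechanism in which the relative risks have finite means, unless they are constant and so confound nothing in these comparisons. Part (a) alone rules out a conditional Cox model driven by a Gaussian autoregression with prognostic covariates. Indeed, \eqref{eq:branch} makes the conditional mean and variance of $Z_{k+1}$ both proportional to $Z_k$, whereas in that mechanism the variance is proportional to the square of the mean.

It remains to see that the conditions in (c) can be met non-trivially. The choice $\kappa_k(v)=v^\alpha$ meets them, and it works for any MSM and any type of treatment. Let $\lambda^{\bar a}(t)$ be any integrable hazard that depends on $\bar a$ only through $\bar a_{\lfloor t\rfloor}$, and put $\Lambda_k(t;\bar a)=\int_k^t\lambda^{\bar a}(s)\,ds$.

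\begin{theorem}\label{th:stable}
Fix $0<\alpha<1$. There is a mechanism with positive covariates $Z_k$ such that $Z_0$ has exponent $v^\alpha$ and, with $\mu=\Lambda_k(k+1;\bar A_k)$,
\begin{align}
\Pr(T>t\mid H_k,A_k,T\ge k)&=\exp\{-Z_k\Lambda_k(t;\bar A_k)^{1/\alpha}\},\qquad k\le t\le k+1,\label{eq:haz}\\
E(e^{-vZ_{k+1}}\mid H_k,A_k,T\ge k+1)&=\exp\bigl[-Z_k\{(\mu+v^\alpha)^{1/\alpha}-\mu^{1/\alpha}\}\bigr].\label{eq:trans}
\end{align}
The law of $A_k$ given $H_k$ is arbitrary. For every $k$, every regime and every $t\in[k,K+1]$,
\begin{equation}\label{eq:all}
S_k(t\mid H_k;\bar a)=\exp\{-Z_k\Lambda_k(t;\bar a)^{1/\alpha}\},\qquad
\Pr(T^{\bar a}>t)=\exp\{-\Lambda_0(t;\bar a)\}.
\end{equation}
In particular, suppose $\lambda^{\bar a}(t)=\lambda_0(t)\exp\{g(\bar a_{\lfloor t\rfloor})\}$ with $\lambda_0>0$. Then the conditional hazard follows a Cox model with linear predictor $g(\bar A_k)/\alpha+\log Z_k$. If $g(\bar a_k)=\gamma a_k$, then (S) also holds, with $\beta_k=\gamma/\alpha$ in every trial.
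\end{theorem}

\begin{proof}
We first check that \eqref{eq:trans} defines a probability law. Let $f(v)=(\mu+v^\alpha)^{1/\alpha}$. If $\operatorname{Im}v>0$ then $0<\arg(\mu+v^\alpha)<\alpha\pi$, so $f$ is analytic on the upper half-plane and maps it into itself. A non-negative function on $(0,\infty)$ with such an extension and a finite limit at $0$ is a Bernstein function (Schilling et al., 2012, Theorem 6.2). Thus $f-f(0)$ is an infinitely divisible exponent. It tends to infinity, so $Z_{k+1}>0$ almost surely.

For $t\le k+1$, the first identity in \eqref{eq:all} is \eqref{eq:haz}. For $t>k+1$, suppose it holds at visit $k+1$, and apply \eqref{eq:g} and \eqref{eq:trans} with $v=\Lambda_{k+1}(t;\bar a)^{1/\alpha}$. This gives
\[
-\log S_k(t\mid H_k;\bar a)=Z_k\mu^{1/\alpha}+Z_k\bigl[\{\mu+\Lambda_{k+1}(t;\bar a)\}^{1/\alpha}-\mu^{1/\alpha}\bigr]=Z_k\Lambda_k(t;\bar a)^{1/\alpha}.
\]
Backward induction proves the first identity, and averaging it over $Z_0$ at $k=0$ proves the second.

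For a Cox MSM and $k\le t\le k+1$, we have $\Lambda_k(t;\bar a)^{1/\alpha}=e^{g(\bar a_k)/\alpha}\{\int_k^t\lambda_0(s)\,ds\}^{1/\alpha}$. If $g(\bar a_k)=\gamma a_k$ and treatment is constant from visit $k$, the same formula holds for all $t\ge k$.
\end{proof}

Hougaard (1986) showed that a time-fixed positive stable frailty preserves proportional hazards for a point treatment. With a time-varying treatment a fixed frailty is not enough, because selection changes its law among survivors by an amount that depends on past treatment. Transition \eqref{eq:trans} offsets this selection exactly. It is the transition law of an explosive stable branching process, conditioned not to explode, and the invariance of the stable law is a case of the quasi-stationarity studied by Labb\'e (2013).

\subsection{Summary}

Under conditions (i) and (ii), collapsibility for all coefficient functions forces an Aalen model and an affine covariate process. Cox models with time-varying coefficients collapse to no finite-dimensional model unless the covariate transitions have finite rank. Cox models with constant coefficients can hold at every time origin, but only for branching relative risks. They can hold marginally as well, but with a non-null effect and prognostic covariates this requires semistable relative risks.

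\section{Simulation algorithm}

Let $X_c$ denote a positive stable variable with exponent $v^c$, drawn afresh at each use. It can be generated exactly (Kanter, 1975). In particular $X_{1/2}=1/(2N^2)$ with $N$ standard normal. For $\alpha=1/n$, with $n\ge2$ an integer, the binomial theorem gives
\[
(\mu+v^{1/n})^n-\mu^n=v+\sum_{j=1}^{n-1}\binom nj\mu^{n-j}v^{j/n}.
\]
Transition \eqref{eq:trans} is then a finite sum of scaled stable variables. Having chosen an MSM, generate each individual as follows.

\begin{enumerate}
\item Draw $Z_0=X_{1/n}$ and set $k=0$.
\item Record $L_k=\log Z_k$, and draw $A_k$ from any treatment model given $H_k$.
\item Compute $\mu=\Lambda_k(k+1;\bar A_k)$. Draw a standard exponential variable $E$ and put $E^*=(E/Z_k)^{1/n}$.
\item If $E^*<\mu$, let $T$ solve $\Lambda_k(T;\bar A_k)=E^*$ and stop.
\item Otherwise, if $k=K$, censor at $K+1$ and stop. If $k<K$, set
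\[
Z_{k+1}=Z_k+\sum_{j=1}^{n-1}\Bigl\{\binom nj\mu^{n-j}Z_k\Bigr\}^{n/j}X_{j/n},
\]
increase $k$ by one and return to step 2.
\end{enumerate}

For other values of $\alpha$, step 5 requires numerical inversion of the transform \eqref{eq:trans}. To obtain several covariates, draw a vector $L_k^{(2)}$ from any law given the past and $Z_k$, and solve $\log Z_k=b_1L_k^{(1)}+b_2^\top L_k^{(2)}$ for $L_k^{(1)}$. To include baseline covariates in the MSM, draw them first and let $\lambda^{\bar a}$ depend on them.

\section{Illustration}

Take $K=4$, $\alpha=1/2$ and the Cox MSM $\lambda^{\bar a}(t)=0.1\times2^{-a_{\lfloor t\rfloor}}$. Let untreated individuals start treatment at visit $k$ with log odds $-1+\tanh L_k$, and let treatment continue once started. With independent standard normal variables $N_k$, the covariate process is
\[
Z_0=\frac1{2N_0^2},\qquad Z_{k+1}=Z_k+0.02\times4^{-A_k}\,\frac{Z_k^2}{N_{k+1}^2},\qquad L_k=\log Z_k .
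\]
Treatment slows the rise of the covariate, and the covariate raises both the hazard and the chance of treatment. There is thus time-dependent confounding. Table 1 lists the true models. Its entries follow from Theorem~\ref{th:stable} and are not Monte Carlo estimates. The marginal probability of surviving to time 5 is $e^{-0.5}=0.607$ if never treated and $e^{-0.25}=0.779$ if always treated.

\begin{table}[h]
\centering
\caption{Three Cox models that hold exactly under the same mechanism.}
\begin{tabular}{llcc}
\hline
Model & Hazard & Treatment hazard ratio & Coefficient of $L_k$\\
\hline
Conditional, $k\le t<k+1$ & $0.02\,(t-k)\,4^{-A_k}e^{L_k}$ & $0.25$ & $1$\\
Trial $k$, arm $a$, $t\ge k$ & $0.02\,(t-k)\,4^{-a}e^{L_k}$ & $0.25$ & $1$\\
Marginal & $0.1\times2^{-a_{\lfloor t\rfloor}}$ & $0.50$ & --\\
\hline
\end{tabular}
\end{table}

\section{Discussion}

The advantage of additive hazards identified by Keogh et al.\ (2021) is, in the sense of Theorem~\ref{th:aalen}, unique to them. The Cox model with constant coefficients shares it only because it is an additive model in the relative risk. Theorem~\ref{th:stable} supplies the kind of mechanism that Gran and Aalen (2019) found lacking, with every hazard model correct and the marginal and conditional coefficients known separately. The relative risk has a heavy tail, and the conditional baseline hazard restarts from zero at each visit. Theorem~\ref{th:cox} shows that infinite-mean relative risks cannot be avoided. For applications, it follows that with a non-null effect and prognostic covariates of finite mean relative risk, the sequential Cox model and the Cox MSM cannot both be exactly correct.

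The closest analogue of Theorem~\ref{th:aalen} that we know of is in the theory of interest rates. Filipovi\'c and Teichmann (2003) showed that generic finite-dimensional realisations of forward rate diffusions are affine. Their argument concerns the vector fields of a diffusion, whereas here the covariate transitions are arbitrary and the constraints come from varying the hazard. The dimension count in Lemma~\ref{le:span} below adapts an idea from the theory of secant varieties (Zak, 1993). Zhu et al.\ (2019) constructed joint distributions compatible with landmark models at all landmark times. Their models condition on the current marker rather than on the whole history, so Theorem~\ref{th:cox}(a) does not apply to them.

There are three limitations. Theorems~\ref{th:aalen} and~\ref{th:rank} concern collapsibility for all coefficient functions, and do not exclude isolated mechanisms under which two non-additive models happen to hold. We do not know whether a version of Theorem~\ref{th:rank} holds for every conditional model with infinite-dimensional span. Finally, we have treated covariates that change only at fixed visits.

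\section*{References}
{\small
Aalen OO (1989). A linear regression model for the analysis of life times. \emph{Stat Med} 8, 907--925.

Duffie D, Filipovi\'c D, Schachermayer W (2003). Affine processes and applications in finance. \emph{Ann Appl Probab} 13, 984--1053.

Evans RJ, Didelez V (2024). Parameterizing and simulating from causal models. \emph{J R Stat Soc B} 86, 535--568.

Filipovi\'c D, Teichmann J (2003). Existence of invariant manifolds for stochastic equations in infinite dimension. \emph{J Funct Anal} 197, 398--432.

Gouri\'eroux C, Jasiak J (2006). Autoregressive gamma processes. \emph{J Forecast} 25, 129--152.

Gran JM, Aalen OO (2019). Letter to the editor. \emph{Stat Methods Med Res} 28, 321--322.

Gran JM, R{\o}ysland K, Wolbers M, et al.\ (2010). A sequential Cox approach for estimating the causal effect of treatment in the presence of time-dependent confounding applied to data from the Swiss HIV Cohort Study. \emph{Stat Med} 29, 2757--2768.

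Havercroft WG, Didelez V (2012). Simulating from marginal structural models with time-dependent confounding. \emph{Stat Med} 31, 4190--4206.

Hern\'an MA, Alonso A, Logan R, et al.\ (2008). Observational studies analyzed like randomized experiments. \emph{Epidemiology} 19, 766--779.

Hern\'an MA, Brumback B, Robins JM (2000). Marginal structural models to estimate the causal effect of zidovudine on the survival of HIV-positive men. \emph{Epidemiology} 11, 561--570.

Hougaard P (1986). Survival models for heterogeneous populations derived from stable distributions. \emph{Biometrika} 73, 387--396.

Jewell NP, Nielsen JP (1993). A framework for consistent prediction rules based on markers. \emph{Biometrika} 80, 153--164.

Ji\v rina M (1958). Stochastic branching processes with continuous state space. \emph{Czech Math J} 8, 292--313.

Kanter M (1975). Stable densities under change of scale and total variation inequalities. \emph{Ann Probab} 3, 697--707.

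Karim ME (2026). Best for which estimand? A known-truth benchmark of longitudinal-matching and target-trial-emulation methods for time-varying treatments. arXiv:2608.04414.

Karim ME, Petkau J, Gustafson P, Platt RW, Tremlett H (2018). Comparison of statistical approaches dealing with time-dependent confounding in drug effectiveness studies. \emph{Stat Methods Med Res} 27, 1709--1722.

Keogh RH, Gran JM, Seaman SR, Davies G, Vansteelandt S (2023). Causal inference in survival analysis using longitudinal observational data: sequential trials and marginal structural models. \emph{Stat Med} 42, 2191--2225.

Keogh RH, Seaman SR, Gran JM, Vansteelandt S (2021). Simulating longitudinal data from marginal structural models using the additive hazard model. \emph{Biom J} 63, 1526--1541. arXiv:2002.03678.

Labb\'e C (2013). Quasi-stationary distributions associated with explosive CSBP. \emph{Electron Commun Probab} 18. arXiv:1212.3548.

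Leshno M, Lin VY, Pinkus A, Schocken S (1993). Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. \emph{Neural Netw} 6, 861--867.

Lin X, de Vassimon Manela D, Mathis C, Tarp JM, Evans RJ (2025). Exact simulation of longitudinal data from marginal structural models. arXiv:2502.07991.

Martinussen T, Vansteelandt S (2013). On collapsibility and confounding bias in Cox and Aalen regression models. \emph{Lifetime Data Anal} 19, 279--296.

Robins JM (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math Model} 7, 1393--1512.

Robins JM, Hern\'an MA, Rotnitzky A (2007). Effect modification by time-varying covariates. \emph{Am J Epidemiol} 166, 994--1002.

Schilling RL, Song R, Vondra\v cek Z (2012). \emph{Bernstein Functions}, 2nd edn. De Gruyter.

Seaman SR, Keogh RH (2024). Simulating data from marginal structural models for a survival time outcome. \emph{Biom J} 66. arXiv:2309.05025.

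van der Laan MJ, Petersen ML, Joffe MM (2005). History-adjusted marginal structural models and statically-optimal dynamic treatment regimens. \emph{Int J Biostat} 1.

Woodbury MA, Manton KG (1977). A random-walk model of human mortality and aging. \emph{Theor Popul Biol} 11, 37--48.

Young JG, Hern\'an MA, Picciotto S, Robins JM (2010). Relation between three classes of structural models for the effect of a time-varying exposure on survival. \emph{Lifetime Data Anal} 16, 71--84.

Young JG, Tchetgen Tchetgen EJ (2014). Simulation from a known Cox MSM using standard parametric models for the g-formula. \emph{Stat Med} 33, 1001--1014.

Zak FL (1993). \emph{Tangents and Secants of Algebraic Varieties}. American Mathematical Society.

Zhu Y, Li L, Huang X (2019). Landmark linear transformation model for dynamic prediction with application to a longitudinal cohort study of chronic disease. \emph{J R Stat Soc C} 68, 771--791.
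}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\begin{center}{\Large Supplementary materials}\end{center}

\section{Proof of Theorem \ref{th:aalen}}

We first show that the pairwise intersections of a continuous family of subspaces can be confined to one finite-dimensional space.

\begin{lemma}\label{le:span}
Let $D$ be a non-empty open subset of a Euclidean space. For $\theta\in D$, let $\cT(\theta)$ be the span of $q$ functions of $x$, each continuous in $\theta$ at every $x$. Let $W_0$ be a finite-dimensional space of functions with $\dim\{\cT(\theta)+W_0\}-\dim W_0\le\delta_0$ on $D$. Then there are a non-empty open set $O\subset D$ and a space $W\supset W_0$, with
\[
\dim W\le\dim W_0+\delta_0(\delta_0+1)/2,
\]
such that for every $\theta'\in O$ the set $\{\theta\in O:\cT(\theta)\cap\cT(\theta')\subset W\}$ is dense in $O$.
\end{lemma}

\begin{proof}
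For a finite-dimensional space $W$ put
\[
d_W(\theta)=\dim\{\cT(\theta)+W\}-\dim W=\dim\cT(\theta)-\dim\{\cT(\theta)\cap W\}.
\]
Linear independence is witnessed by a determinant at finitely many points, so $d_W$ is lower semicontinuous. Start with $(O,W)=(D,W_0)$, and shrink $O$ to the open set on which $d_W$ attains its maximum $\delta$.

If the density assertion fails, there are $\theta'\in O$ and a non-empty open set $O'\subset O$ such that $\cT(\theta)\cap\cT(\theta')\not\subset W$ for all $\theta\in O'$. Put $W'=W+\cT(\theta')$, so that $\dim W'=\dim W+\delta$. For $\theta\in O'$, the space $\cT(\theta)\cap W'$ strictly contains $\cT(\theta)\cap W$. Hence $d_{W'}\le\delta-1$ on $O'$.

Repeat the argument with $(O',W')$. The assertion holds trivially when $\delta=0$, so the procedure stops. It adds at most $\delta_0+(\delta_0-1)+\cdots+1$ dimensions.
\end{proof}

\emph{Step 1: choice of $W$.} Put $\cT(\theta)=\spn_j\{G_0\partial_jm_\theta\}$. By (i), some $q$ of these functions are independent at $\theta^\circ$, and hence near $\theta^\circ$. By Lemma~\ref{le:rank} they span $\cT(\theta)$ there. Hold the other coordinates of $\theta$ fixed. The resulting subfamily of $\cC$ still collapses to $\cM$. We may therefore take $p=q$, with $\dim\cT(\theta)=q$ on an open set $D$.

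Apply Lemma~\ref{le:span} with $W_0$ the constants. In general we may take $\delta_0=q$. If the original model has an additive intercept, then $\cT(\theta)$ contains the constants and we may take $\delta_0=q-1$. This gives $O$ and a space $W$ satisfying the stated dimension bounds.

Fix $\theta^*\in O$ and put $m=m_{\theta^*}$. Steps 2--4 show that $G_0m\in W$.

\emph{Step 2: selection does not change the tangent spaces.} For $s\ge0$ put
\[
F(s,\theta)=G_{sm}m_\theta,\qquad \cT_s(\theta)=\spn_j\{G_{sm}\partial_jm_\theta\}.
\]
Choose $x_1,\ldots,x_q$ such that the matrix $\{G_0\partial_jm_{\theta^*}(x_i)\}$ is non-singular, and let $e(s,\theta)=\{F(s,\theta)(x_i)\}_{i=1}^q$. Near $(0,\theta^*)$ the Jacobian $\partial e/\partial\theta$ is non-singular. In this neighbourhood $\cT_s(\theta)$ has dimension $q$, and its only element vanishing at $x_1,\ldots,x_q$ is zero. Lemma~\ref{le:rank} then gives
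\begin{equation}\label{eq:tangent}
\Cov_{sm}(m_\theta,m')\in\cT_s(\theta)\qquad\text{for all }m'\in\cC .
\end{equation}

Extend $e$ to negative $s$ by $e(-s,\theta)=2e(0,\theta)-e(s,\theta)$, which keeps it continuously differentiable. Apply the inverse function theorem to $(s,\theta)\mapsto(s,e(s,\theta))$. We obtain $\varepsilon>0$, an open ball $B\subset O$ about $\theta^*$, and a continuously differentiable map $h$ on $[0,\varepsilon)\times B$ with
\[
h(0,\xi)=\xi,\qquad e\{s,h(s,\xi)\}=e(0,\xi),\qquad \partial h/\partial\xi\ \text{non-singular}.
\]
Taking $B$ and then $\varepsilon$ small enough, the points $(s,h(s,\xi))$ stay in the neighbourhood above, and for each $s<\varepsilon$ there is $\xi_s\in B$ with $h(s,\xi_s)=\theta^*$.

By the chain rule,
\[
\frac{d}{ds}F\{s,h(s,\xi)\}=-\Cov_{sm}(m_{h(s,\xi)},m)+\sum_j\frac{\partial h_j}{\partial s}\,G_{sm}\partial_jm_{h(s,\xi)} .
\]
By \eqref{eq:tangent} this function of $x$ lies in $\cT_s\{h(s,\xi)\}$. It vanishes at $x_1,\ldots,x_q$, so it is zero. Hence $F\{s,h(s,\xi)\}=F(0,\xi)$ at every $x$. Differentiating in $\xi$ gives
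\begin{equation}\label{eq:transport}
\cT_s\{h(s,\xi)\}=\cT(\xi).
\end{equation}

\emph{Step 3: symmetry.} Fix $s\in[0,\varepsilon)$ and $\xi\in B$. Apply \eqref{eq:tangent} to each argument of the covariance in turn, and use \eqref{eq:transport}. This gives
\[
\Cov_{sm}(m_{h(s,\xi)},m)\in\cT_s\{h(s,\xi)\}\cap\cT_s(\theta^*)=\cT(\xi)\cap\cT(\xi_s).
\]
By Lemma~\ref{le:span} we can let $\xi\to\xi_s$ through points at which this intersection is contained in $W$. The left side converges pointwise to $\Var_{sm}(m)$. Thus $\Var_{sm}(m)\in W$.

\emph{Step 4: strong selection.} The derivative of $G_{sm}m$ in $s$ is $-\Var_{sm}(m)$. So $G_{sm}m-G_0m\in W$ for $0\le s<\varepsilon$. As $G_{sm}m(x)$ is analytic in $s>0$, this holds for all $s>0$.

Let $b$ be the essential infimum of $m$ under $P_x$. For any $c>0$,
\[
b\le G_{sm}m(x)\le b+2c+\frac{E_x(m)\,e^{-sc}}{P_x(m<b+c)} .
\]
Hence $G_{sm}m(x)\to b$ as $s\to\infty$. By (ii) the limit does not depend on $x$. Since $W$ contains the constants, $G_0m\in W$.

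\emph{Step 5: the whole model.} We have shown that $G_0m_\theta\in W$ for every $\theta\in O$. Let $\Omega'=\{\eta:n_\eta\in W\}$. By \eqref{eq:collapse}, the image of $\Omega'$ under $\eta\mapsto\{n_\eta(x_i)\}_{i=1}^q$ contains $e(0,B)$, which is open in $\R^q$. Continuously differentiable maps from $\R^q$ to $\R^q$ send null sets to null sets, so $\Omega'$ has positive measure.

Now $\Omega'$ is the common zero set of a family of analytic functions on the connected set $\Omega$. Each of them must therefore vanish identically, and $\cM\subset W$. Proposition~\ref{pr:affine} gives \eqref{eq:affine}. The quadratic example of Section 4.2 shows that the second bound is attained. \qed

\section{Proof of Theorem \ref{th:rank}}

\emph{The model determines measures.} Let $\nu$ be a finite linear combination of measures $fP_x$ with $f\in L^2(P_x)$. We claim that if $\int m_\theta\,d\nu=0$ for all $\theta$, then $\nu=0$.

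For $\phi=\exp$, the Laplace transform of $\nu$ converges absolutely and vanishes on an open set, so $\nu=0$.

In the second case we use the argument of Leshno et al.\ (1993). Averaging over $\theta_0$ against a smooth, compactly supported density, we may assume that $\phi$ is smooth. It is still positive and strictly increasing on $\R$, so it is not a polynomial. Differentiating in $\theta_1$ at $\theta_1=0$ gives $\phi^{(j)}(\theta_0)\int M\,d\nu=0$ for every monomial $M$ of degree $j$ and every $\theta_0$. No derivative of $\phi$ vanishes identically, so all moments of $\nu$ are zero. As $\nu$ has bounded support, $\nu=0$.

\emph{Necessity.} Take any $x_1,\ldots,x_n$. For each $i$, the vectors $\theta_1$ for which $\theta_1^\top y$ is $P_{x_i}$-almost surely constant form a proper subspace. We can therefore choose $m\in\cC$ that is non-constant under every $P_{x_i}$. For $s\in\{0,1/2\}$ define the signed measures
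\[
\nu_{i,s}=\{m-G_{sm}m(x_i)\}\,P_{x_i}.
\]
For $m'\in\cC$ we have
\[
\int m'e^{-sm}\,d\nu_{i,s}=E_{x_i}(e^{-sm})\,\Cov_{sm}(m,m')(x_i).
\]
By Lemma~\ref{le:rank}, these vectors, indexed by $i$, span at most $q$ dimensions as $m'$ varies. So there is a subspace of vectors $c\in\R^n$, of dimension at least $n-q$, for which $e^{-sm}\sum_ic_i\nu_{i,s}$ annihilates $\cC$. By the claim, and because $e^{-sm}>0$, each such $c$ satisfies $\sum_ic_i\nu_{i,s}=0$.

For each of the two values of $s$, the measures $\nu_{i,s}$ thus span at most $q$ dimensions. Finally,
\[
\nu_{i,1/2}-\nu_{i,0}=\Bigl\{\int_0^{1/2}\Var_{sm}(m)(x_i)\,ds\Bigr\}P_{x_i},
\]
and the factor in braces is positive. Hence $P_{x_1},\ldots,P_{x_n}$ span at most $2q$ dimensions.

\emph{Sufficiency.} Write $P_x=\sum_{i=1}^ra_i(x)P_{x_i}$, with the $P_{x_i}$ linearly independent. Then
\[
G_um(x)=\frac{a(x)^\top\eta}{a(x)^\top\eta'},\qquad \eta_i=E_{x_i}(me^{-u}),\quad\eta_i'=E_{x_i}(e^{-u}).
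\]
The set $\mathcal K$ of vectors $a$ for which $\sum_ia_iP_{x_i}$ is a probability measure is compact. So the set $\Omega=\{(\eta,\eta'):a^\top\eta'>0\text{ for all }a\in\mathcal K\}$ is open. It contains every pair that arises, and the displayed ratio defines a marginal model of dimension $2r$ on it. \qed

\section{Proof of Theorem \ref{th:cox}}

\emph{Part (a).} Substituting (S) into \eqref{eq:g} gives, for $k+1\le t\le K+1$,
\[
E\bigl[\exp\{-Z_{k+1}B_{k+1}(t)\}\mid H_k=h,A_k=0,T\ge k+1\bigr]=\exp\bigl[-z_k(h)\{B_k(t)-B_k(k+1)\}\bigr].
\]
So the conditional exponent of $Z_{k+1}$, divided by $z_k(h)$, does not depend on $h$ for $0\le v\le B_{k+1}(K+1)$. Exponents are analytic in $v>0$, so this holds for all $v$.

\emph{Part (b).} The regimes $\bar0$ and $d_k$ agree before visit $k$, so they give the same law of $H_k$ among survivors. Averaging (S) over this law shows that the marginal cumulative hazards over $[k,t]$ are
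\[
\kappa_k\{B_k(t)\}=\Lambda(t)-\Lambda(k)\quad\text{under }\bar0,\qquad \kappa_k\{e^{\beta_k}B_k(t)\}\quad\text{under }d_k .
\]
By (M), equation \eqref{eq:semi} holds for $0\le v\le B_k(k+1)$, and by analyticity it holds for all $v$.

Put $\rho=e^{|\beta_k|}>1$ and $\alpha_k=\gamma_k/\beta_k$. Then \eqref{eq:semi} reads $\kappa_k(\rho v)=\rho^{\alpha_k}\kappa_k(v)$. The function $\kappa_k$ is strictly increasing and concave, with $\kappa_k(0)=0$. It is strictly concave unless $Z_k$ is constant. Hence $0<\alpha_k\le1$, with $\alpha_k=1$ exactly when $Z_k$ is constant. If $Z_k$ has finite mean, then $\kappa_k(\rho v)/\kappa_k(v)\to\rho$ as $v\to0$, so $\alpha_k=1$. This proves the dichotomy.

Because $Z_k>0$, the function $\kappa_k$ is a bijection of $[0,\infty)$. The formula for $B_k$ follows from the display above. Next, among untreated survivors to visit $k$, compute the expectation of $I(T\ge k+1)e^{-vZ_{k+1}}$ under $\bar0$ in two ways. Conditioning first on $H_k$ and using \eqref{eq:branch}, and then conditioning instead on survival, we obtain
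\begin{equation}\label{eq:forward}
\kappa_k\{B_k(k+1)+\psi_k(v)\}=\mu_k+\kappa_{k+1}(v).
\end{equation}
This is the formula for $\psi_k$.

For infinite divisibility it suffices that $c\psi_k$ be an exponent for arbitrarily small $c>0$. Sums of exponents are exponents, and the continuity theorem then gives every $c>0$. There are two cases.

If $\alpha_k<1$, the essential infimum of $Z_k$ is $\lim_{v\to\infty}\kappa_k(v)/v=0$. So $z_k(h)$ takes arbitrarily small values, and \eqref{eq:branch} applies.

If $\alpha_k=1$, then $\kappa_k$ is linear and $\psi_k$ is a positive multiple of $\kappa_{k+1}$. By \eqref{eq:semi}, $e^{-j|\gamma_{k+1}|}\kappa_{k+1}(v)=\kappa_{k+1}(e^{-j|\beta_{k+1}|}v)$ is an exponent for every integer $j\ge1$, and $\gamma_{k+1}\ne0$.

\emph{Part (c).} Define $B_k$ and $\psi_k$ by \eqref{eq:unique}. The function $\kappa_k^{-1}$ is Lipschitz on bounded sets, so $B_k$ is absolutely continuous. Draw $Z_0$ with exponent $\kappa_0$. At visit $k$, put $R_k=e^{\beta_k}Z_k$ if treatment is first started at that visit, and $R_k=Z_k$ otherwise. Let the hazard on $[k,k+1)$ be $R_kB_k'(t)$. For survivors, draw $Z_{k+1}$ with exponent $R_k\psi_k$. It is positive because $\psi_k(v)\to\infty$.

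By \eqref{eq:unique}, $B_k(t)=B_k(k+1)+\psi_k\{B_{k+1}(t)\}$ for $t\ge k+1$. Backward induction in \eqref{eq:g} therefore gives $S_k(t)=\exp\{-R_kB_k(t)\}$ under any regime that does not first start treatment after visit $k$. This is (S).

Definition \eqref{eq:unique} also implies \eqref{eq:forward}. Forward induction then shows that $Z_k$ has exponent $\kappa_k$ among survivors under $\bar0$. The marginal cumulative hazard over $[k,t]$ is thus $\Lambda(t)-\Lambda(k)$ under $\bar0$. Under $d_k$ it is
\[
\kappa_k\{e^{\beta_k}B_k(t)\}=e^{\gamma_k}\{\Lambda(t)-\Lambda(k)\},
\]
which gives (M). \qed

\end{document}
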